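# A short proof of the correspondence between ℓ-group inequalities and right orders on free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colacito and Metcalfe proved that $e\le t_1\vee\dots\vee t_n$ holds in all lattice-ordered groups exactly when no right order of the free group makes all the $t_i$ positive, and that this is equivalent to a finite sign condition. We prove their theorem from the definitions in about a page. The difficult implication becomes one induction on the number of signs. We use no proof calculus, no structure theory of lattice-ordered groups, no maximality argument and no previously known order on the free group. The same induction proves the companion theorem for two-sided orders.

## 1. The theorem and its known proofs

An *ℓ-group* is a group with a lattice order that is invariant under left and right multiplication. The basic example is $\operatorname{Aut}(C)$, the group of increasing bijections of a chain $C$, with product $(fg)(c)=f(g(c))$ and pointwise order and joins. A *right order* on a group is a total order invariant under right multiplication.

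Let $F$ be the free group on $x_1,\dots,x_k$. For $S\subseteq F$, write $\langle S\rangle$ for the set of nonempty products of elements of $S$. Let $T\subseteq F$ be finite and nonempty.

- $T$ is **valid** if $e\le\bigvee_{t\in T}\varphi(t)$ for every group homomorphism $\varphi$ from $F$ to an ℓ-group. For $T=\{t_1,\dots,t_n\}$, this says that all ℓ-groups satisfy $e\le t_1\vee\dots\vee t_n$.
- A **witness** for $T$ is a list $s_1,\dots,s_m\in F\setminus\{e\}$, with $m\ge0$, such that
$$e\in\langle T\cup\{s_1^{\delta_1},\dots,s_m^{\delta_m}\}\rangle\quad\text{for all }\delta_1,\dots,\delta_m\in\{-1,1\}.$$

**Theorem 1** (Colacito–Metcalfe [3, Theorem 4]). *For a finite nonempty $T\subseteq F$, the following are equivalent.*

1. *$T$ is valid.*
2. *No right order of $F$ makes every element of $T$ strictly positive.*
3. *$T$ has a witness.*

The implications (1)⇒(2)⇒(3) are standard; for the second, see [10]. The difficulty lies in returning to (1). I know of three ways to do this.

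**Proof theory.** The original proof [3] turns a witness into a derivation in one hypersequent calculus and translates it into a second. The translation uses a third, "pointed", calculus and several inductions on derivations.

**Structure theory.** If $T$ is not valid, Holland's embedding theorem [8] gives an action of $F$ on a chain in which all elements of $T$ move one common point down. This yields a total preorder on $F$, whose ties are broken using a right order of $F$. The deduction is short, but it rests on Holland's theorem and on the right-orderability of free groups. One can instead use Hollister's theorem that the order of an ℓ-group is an intersection of right orders, as noted in [4], or Conrad's description of free ℓ-groups [5]. See [2] for a general spectral version.

**Maximal semigroups.** The most elementary proof I know is the later one of Colacito and Metcalfe [4, §§2–3]. It introduces an inductively defined family of subsets of a group and proves four lemmas about it. One application of Zorn's lemma produces a semigroup whose complement is a semigroup. A second produces a right order, after a case analysis showing that a lexicographic enlargement and its complement are again semigroups. The right-orderability of $F$ is quoted.

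**What is new.** The contribution of this note is the direct proof of (3)⇒(1) in Section 3, which to my knowledge is new. It needs only the two elementary facts of Section 2, and constructs no order, preorder or derivation. It replaces the inductive family, both applications of Zorn's lemma and the lexicographic analysis of [4]. The right-orderability of $F$ becomes a consequence instead of an input.

The facts in Section 2 are known, and the corresponding closure and singleton conditions already appear in [4, Theorem 1]. Inducting on the length of a sign condition is in the spirit of Burns and Hale [1]. All the standard steps are proved below, so no proof depends on a cited result.

## 2. Two elementary facts

**Lemma 2.** *For all elements $a,g,h$ of an ℓ-group:*

(a) $e\le g\vee g^{-1}$;

(b) *if $e\le a\vee g$ and $e\le a\vee h$, then $e\le a\vee gh$.*

*Proof.* To prove $e\le b$, it suffices to find $c$ with $c\le bc$.

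(a) Take $b=g\vee g^{-1}$ and $c=e\vee g$. Then $e=g^{-1}g\le bc$ and $g=ge\le bc$, so $c\le bc$.

(b) Take $b=a\vee gh$ and $c=e\vee h$. Then $h\le(a\vee g)h=ah\vee gh\le bc$. Since also $a\le bc$, we get $e\le a\vee h\le bc$. So $c\le bc$. ∎

Part (b) appears in [7, Lemma 3.3]. The cancellation device goes back to Prüfer; see [6, §6]. The next lemma is the simplest case of the diagram construction of [9].

**Lemma 3.** *If $w\in F\setminus\{e\}$, then $\{w\}$ is not valid.*

*Proof.* Write $w=y_1\cdots y_r$ as a reduced word. We find a homomorphism $\varphi\colon F\to\operatorname{Aut}(\mathbb R)$ with $\varphi(y_i)(i)=i-1$ for all $i$. Then $\varphi(w)(r)=0<r$, so $e\not\le\varphi(w)$.

For a generator $x$, we need the graph of $\varphi(x)$ to contain the point $(i,i-1)$ whenever $y_i=x$, and the point $(i-1,i)$ whenever $y_i=x^{-1}$. Both coordinates of these points strictly increase with $i$. This is clear for indices differing by at least $2$. For consecutive indices it holds because $x$ and $x^{-1}$ are never adjacent in $w$. So some piecewise linear increasing bijection passes through all the points, and we take it as $\varphi(x)$. ∎

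## 3. Proof of Theorem 1

**(3)⇒(1).** We use induction on the length $m$ of the witness, for all $T$ simultaneously. Let $s_1,\dots,s_m$ be a witness for $T$, and put
$$M=\{g\in F: T\cup\{g\}\text{ is valid}\}.$$
Clearly $e\in M$. By Lemma 2, $M$ contains $T^{-1}$ and is closed under products. It also contains every $s_j^{\pm1}$ by the induction hypothesis, since deleting $s_j$ from the list leaves a witness for both $T\cup\{s_j\}$ and $T\cup\{s_j^{-1}\}$.

For each choice of signs, fix a nonempty product of elements of $T\cup\{s_1^{\delta_1},\dots,s_m^{\delta_m}\}$ that equals $e$. At least one of these products has a factor in $T$. Otherwise $m\ge1$, and the products with $\delta_1=1$ show that $s_2,\dots,s_m$ is a witness for $\{s_1\}$. Then $\{s_1\}$ is valid by induction, contradicting Lemma 3.

Write such a product as $utv=e$ with $t\in T$, where $u$ and $v$ may be empty. The inverse of every factor of $u$ and $v$ lies in $M$. Hence $t=u^{-1}v^{-1}\in M$, which says that $T\cup\{t\}=T$ is valid.

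This argument includes the base case $m=0$, where it makes no use of the induction hypothesis.

**(1)⇒(2).** Suppose that a right order makes every element of $T$ strictly positive. The formula $\varphi(g)(u)=ug^{-1}$ defines a homomorphism $F\to\operatorname{Aut}(F,\le)$. The map $\bigvee_{t\in T}\varphi(t)$ sends $e$ to $\max_{t\in T}t^{-1}<e$. So $T$ is not valid.

**(2)⇒(3).** If $g\ne e$ and both $S\cup\{g\}$ and $S\cup\{g^{-1}\}$ have witnesses, then the two lists together with $g$ form a witness for $S$.

Suppose that $T$ has no witness, and enumerate $F\setminus\{e\}$ as $g_1,g_2,\dots$. Starting from $T_0=T$, we can therefore add $g_i$ or $g_i^{-1}$ to $T_{i-1}$ to obtain a set $T_i$ with no witness. In particular, $e\notin\langle T_i\rangle$. Thus $P=\bigcup_i\langle T_i\rangle$ is a semigroup that contains $T$, omits $e$, and contains $g$ or $g^{-1}$ for every $g\neq e$. The rule $u<v\iff vu^{-1}\in P$ defines a right order making every element of $T$ strictly positive. ∎

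This completes the proof of the main theorem. For $k\ge1$, applying it to the non-valid set $\{x_1\}$ shows that $F$ is right-orderable.

## 4. Two further results by the same induction

This section is not needed for Theorem 1. It recovers the two companion results of [3].

### Two-sided orders

An *o-group* is a totally ordered ℓ-group. Call $T$ **o-valid** if $e\le\bigvee_{t\in T}\varphi(t)$ for every homomorphism $\varphi$ from $F$ to an o-group. Equivalently, the inequality holds in the variety generated by the o-groups, that of representable ℓ-groups. Define a **normal witness** like a witness, but replace $\langle S\rangle$ by the set $\langle\!\langle S\rangle\!\rangle$ of nonempty products of conjugates of elements of $S$.

**Theorem 4** ([3, Theorem 8]). *For a finite nonempty $T\subseteq F$, the following are equivalent.*

1. *$T$ is o-valid.*
2. *No two-sided invariant total order of $F$ makes every element of $T$ strictly positive.*
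3. *$T$ has a normal witness.*

We replace Lemma 3 by a classical matrix form of Magnus's argument [11].

**Lemma 5.** *If $w\in F\setminus\{e\}$, then $\{w\}$ is not o-valid.*

*Proof.* Write $w=z_1^{a_1}\cdots z_r^{a_r}$, where the $z_i$ are generators, $z_i\ne z_{i+1}$ and $a_i\ne0$. Let $U$ be the group of upper unitriangular integer matrices of size $r+1$.

Read the entries above the diagonal one superdiagonal at a time, starting with the first. Call a matrix positive if the first nonzero entry read is positive. If $A,B\in U$ vanish on superdiagonals $1,\dots,d-1$, then so do $AB$, $A^{-1}$ and every conjugate of $A$. Their $d$-th superdiagonals are, respectively, the sum of those of $A$ and $B$, the negative of that of $A$, and that of $A$. Hence the positive matrices are closed under products and conjugation, and include exactly one of $A,A^{-1}$ for each $A\ne I$. This makes $U$ an o-group.

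For a generator $x$, put $N_x=\sum_{i:\,z_i=x}E_{i,i+1}$, where the $E_{i,j}$ are matrix units, and set $\varphi(x)=I+N_x$. Since $z_i\ne z_{i+1}$, we have $N_x^2=0$. Therefore
$$\varphi(w)=(I+a_1N_{z_1})\cdots(I+a_rN_{z_r}).$$
The $(1,r+1)$ entry of this matrix is $a_1\cdots a_r\ne0$. After reversing the order of $U$ if necessary, $\varphi(w)<I$. ∎

*Proof of Theorem 4.* For (3)⇒(1), repeat the induction of Section 3 with o-validity, normal witnesses and Lemma 5. The monoid $M$ is now closed under conjugation. Indeed, in an o-group, $e\le a\vee g$ means that $e\le a$ or $e\le g$, and this implies $e\le a\vee cgc^{-1}$. As before, one of the chosen products must have a factor $ctc^{-1}$ with $t\in T$, and the inverses of all its factors lie in $M$. So $ctc^{-1}\in M$, whence $t\in M$ and $T$ is o-valid.

For (1)⇒(2), reverse any two-sided order making $T$ strictly positive. The identity map of $F$ then shows that $T$ is not o-valid.

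For (2)⇒(3), use the argument of Section 3 with $\langle\!\langle\cdot\rangle\!\rangle$. The resulting $P$ is closed under conjugation, so its order is two-sided invariant. ∎

### The hypersequent calculi

A *hypersequent* is a finite set of words in the letters $x_i^{\pm1}$, written with bars between its members. Let $\overline\Delta$ denote the formal inverse of a word $\Delta$. The rules of [3] are as follows, with $\mathcal G$ an arbitrary hypersequent.

- (gv) $\mathcal G\mid\Gamma$ is an axiom if $\Gamma=e$ in $F$.
- (em) $\mathcal G\mid\Delta\mid\overline\Delta$ is an axiom.
- (cut) From $\mathcal G\mid\Gamma\Delta$ and $\mathcal G\mid\overline\Delta\Sigma$, infer $\mathcal G\mid\Gamma\Sigma$.
- (split) From $\mathcal G\mid\Gamma\Delta$, infer $\mathcal G\mid\Gamma\mid\Delta$.
- (∗) From $\mathcal G\mid\Delta$ and $\mathcal G\mid\overline\Delta$, infer $\mathcal G$, provided $\Delta\ne e$ in $F$.

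The calculus $\mathrm{GLG}$ consists of (gv), (em) and (cut). The calculus $\mathrm{GLG}^*$ consists of (gv), (split) and (∗).

**Corollary 6** ([3]). *For a nonempty hypersequent, validity, derivability in $\mathrm{GLG}^*$ and derivability in $\mathrm{GLG}$ are equivalent.*

*Proof.* Take $k$ large enough to include all variables involved. The axioms (gv) satisfy condition (2) of Theorem 1, and (split) and (∗) preserve that condition. Conversely, given a witness for $T$, the rules (gv) and (split) derive each $T\cup\{s_1^{\delta_1},\dots,s_m^{\delta_m}\}$, and (∗) removes the $s_j$ one at a time. This settles $\mathrm{GLG}^*$.

The calculus $\mathrm{GLG}$ is sound by Lemma 2. If $\Gamma=\Gamma'$ in $F$, a cut with the axiom $\mathcal G\mid\overline\Gamma\Gamma'$ turns $\mathcal G\mid\Gamma$ into $\mathcal G\mid\Gamma'$. Since $\mathcal G$ may itself contain either word, derivability depends only on the subset of $F$ represented.

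Now run the induction of Section 3 with "derivable in $\mathrm{GLG}$" in place of "valid". The set $M$ contains $e$ by (gv) and contains $T^{-1}$ by (em). It is closed under products by (cut) with $\Delta$ empty. No $\{w\}$ with $w\ne e$ is derivable, by soundness and Lemma 3. The induction uses nothing else, so every set with a witness is derivable. By Theorem 1, so is every valid set. ∎

In particular, the translation from $\mathrm{GLG}^*$ to $\mathrm{GLG}$, which is the key lemma of the original proof, follows as a consequence.
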